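# Commutativity of isotropic $K_1$-functors over semilocal rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an isotropic simple group scheme over a connected semilocal ring $K$. We prove that $K_1^G(K)$ is abelian, except possibly for the Tits index $E_{8,1}^{133}$, where it is solvable of exponent dividing 6. Isotropic rank one is allowed, and $K$ need not contain a field. The proof transfers group laws from fields of characteristic zero to all semilocal rings. Its main step is the injectivity of $K_1^G(O)\to K_1^G(\operatorname{Frac}O)$ for every semilocal Dedekind domain $O$.

## 1. Introduction

Rings are commutative and unital. A group scheme is *simple* if it is a twisted form of a Chevalley–Demazure group scheme with irreducible root system, of any isogeny type. Let $G$ be simple and isotropic over a connected semilocal ring $K$. The elementary subgroup $E(K)$ is generated by the $K$-points of the unipotent radicals of two opposite proper parabolic subgroups. It is normal, and $K_1^G(K)=G(K)/E(K)$.

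### Previous results

* Voronetsky [V1] proved that $K_1^G(K)$ is solvable if the isotropic rank is at least 2, assuming that $K$ contains a field for the indices ${}^2E_{6,2}^{16''}$ and $E_{8,2}^{78}$. The derived length is bounded by an unspecified constant. In [V2] the field assumption is needed only for $E_{8,2}^{78}$, and that case is stated to be open.
* Gille and Stavrova [GS1, Cor. 6.11] proved that $K_1^G(K)=1$ for a list of simply connected groups of rank at least 2, when $K$ contains a field. The list includes all exceptional indices of rank at least 2 other than $E_{7,2}^{31}$.
* Over a field, triviality for simply connected $G$ is the Kneser–Tits problem; see the survey [Gi]. For classical simply connected groups, $K_1^G$ of a field is known to be abelian. Triviality holds for $E_{7,1}^{78}$ and $E_{8,2}^{78}$ [ACP, Th], and over fields of separable dimension at most 2 [Č2].
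* Injectivity of $K_1^G$ on passing to the fraction field is known for regular local rings containing a field in rank at least 2 [St2]. It is also known for henselian discrete valuation rings [GS1], and for constant groups over local rings of smooth curves [GS2]. According to [GS2], it was unknown in general even for discrete valuation rings containing a field.

### New results

**Theorem A.** *Let $K$ be any connected semilocal ring and $G$ a simple group scheme over $K$ of isotropic rank at least $1$.*

1. *If the Tits index is not $E_{8,1}^{133}$, then $K_1^G(K)$ is abelian. In particular, it is abelian whenever the rank is at least $2$.*
2. *For the index $E_{8,1}^{133}$, the group $K_1^G(K)$ has exponent dividing $6$ and is solvable of derived length at most $5$.*
3. *For the indices $E_{7,1}^{66}$, $E_{7,1}^{48}$, $E_{7,2}^{31}$ and $E_{8,1}^{91}$, its exponent divides $2$.*
4. *Let $G$ be simply connected of type $E_6$, $E_7$ or $E_8$. If its index is $E_{7,1}^{78}$, or has rank at least $2$ and is not $E_{7,2}^{31}$, then $K_1^G(K)=1$.*

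Thus the theorem of [V1] holds in every positive rank and without any field assumption. Throughout the range of [V1], "solvable" becomes "abelian". This is optimal, since $K_1^{\mathrm{PGL}_n}(K)=K^*/K^{*n}$. We do not decide commutativity for $E_{8,1}^{133}$.

The proof rests on two further theorems.

**Theorem B.** *Let $O$ be a semilocal Dedekind domain with fraction field $F$, and let $G$ be an isotropic simple group scheme over $O$. Then $K_1^G(O)\to K_1^G(F)$ is injective.*

A *shape* is a triple $(G_0,P_0,\Gamma)$. Here $G_0$ is a pinned split simple group over $\mathbb Z$, $P_0$ is a proper standard parabolic subgroup, and $\Gamma$ is a group of pinned automorphisms of $G_0$ preserving $P_0$. Let $\bar L_0\subset G_0^{\rm ad}$ be the image of the standard Levi subgroup of $P_0$, and put $J=\bar L_0\rtimes\Gamma$. A group scheme *has this shape* if it is the twist of $G_0$ by a $J$-torsor.

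Every $G$ as in Theorem A has a shape in which $P_0$ is the type of a minimal parabolic and $\Gamma$ is the image of the $*$-action [SGA3, XXIV §1, XXVI §3]. The *circled* vertices of its index are those outside the Levi subgroup. We use Bourbaki's numbering.

**Theorem C.** *Fix a shape and a group word $w(x_1,\dots,x_n)$. Suppose that the law $w=1$ holds in $K_1^{G'}(k)$ for all fields $k$ of characteristic $0$ and all $k$-groups $G'$ of this shape. Then it holds in $K_1^G(K)$ for all connected semilocal $K$ and all $K$-groups $G$ of this shape.*

## 2. Preliminaries

Let $K$ and $G$ be as in Theorem A. Fix a maximal split torus $S$ with centralizer $L$. The relative root system $\Phi$ is irreducible, possibly non-reduced, and its coroots lie in $X_*(S)$. Let $LU^\pm$ be opposite minimal parabolic subgroups.

For $\alpha\in\Phi$, let $U_\alpha$ be the root subgroup, with Lie algebra $\mathfrak g_\alpha\oplus\mathfrak g_{2\alpha}$. Let $G_\alpha$ be the reductive subgroup with opposite parabolics $LU_{\pm\alpha}$. For a group scheme $H$, write $H(A,I)=\ker(H(A)\to H(A/I))$.

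We use three standard facts.

**(P1)** [SGA3, XXVI, 5.2 and §7]. If $MV^\pm$ are opposite parabolics of a reductive $K$-group $H$, with common Levi subgroup $M$, then
$$H(K)=V^-(K)V^+(K)V^-(K)M(K).$$
For each $\alpha\in\Phi$ there is $w_\alpha\in U_\alpha(K)U_{-\alpha}(K)U_\alpha(K)$ that normalizes $S$ and induces the reflection in $\alpha$.

**(P2)** [PS]. There are $S$-equivariant morphisms $X_\alpha\colon\mathfrak g_\alpha\to U_\alpha$ with $X_\alpha(0)=1$, additive modulo $U_{2\alpha}$. Their products give isomorphisms of schemes
$$\mathfrak g_\alpha\times\mathfrak g_{2\alpha}\cong U_\alpha,\qquad \prod_{\pm\alpha>0}\mathfrak g_\alpha\cong U^\pm .$$
We call the components *coordinates*.

**(P3)** [St1, Thm. 2.1]. For any $K$-algebra $A$, the group $E(A)=\langle U^+(A),U^-(A)\rangle$ is unchanged if $LU^\pm$ is replaced by any pair of opposite proper parabolic $K$-subgroups. If $A$ is semilocal, then $E(A)$ is normal in $G(A)$.

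For an ideal $I\subset A$, let $E(A,I)$ be the normal closure of $U^\pm(A,I)$ in $E(A)$. This group is also independent of the parabolic pair. Indeed, it is the image under the second projection of the kernel of the split first projection $E(A\times_{A/I}A)\to E(A)$.

**Lemma 1.** *Let $A\to B$ be a map of $K$-algebras. Let $f\in A$ be a non-zero-divisor in both rings, with $A/f\cong B/f$.*

(a) *An element of $G(A_f)$ whose image lies in $G(B)$ belongs to $G(A)$.*

(b) *For every ideal $I\subset A_f$, including the unit ideal, $E(B_f,IB_f)\subset E(A_f,I)\,G(B,fB)$.*

*Proof.* We have $A/f^n\cong B/f^n$ for all $n$. Hence $A_f/A\cong B_f/B$, which gives (a) because $G$ is affine.

Give $B_f$ the ring topology in which the $f^nB$ form a basis of neighbourhoods of $0$. The images of $A_f$ and $I$ are dense in $B_f$ and $IB_f$. By (P2), the image of $E(A_f,I)$ is dense in $E(B_f,IB_f)$. Since $G(B,fB)$ is an open subgroup of $G(B_f)$, (b) follows. ∎

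## 3. Inverting a monic polynomial

**Proposition 2.** *Let $f\in K[t]$ be monic and $x\in G(K[t])\cap E(K[t]_f)$. Then $x(c)\in E(K)$ for all $c\in K$.*

The stronger conclusion $x\in E(K[t])$ is false in rank one; see [GS2, §1]. Our proof applies Tavgen's rank reduction argument [Ta] to the loop group.

*Proof.* After a translation we may assume $c=0$. Work in $G(K((t^{-1})))$ and put
$$I^-=\{y\in G(K[t]):y(0)\in U^-(K)\},$$
$$I^+=\{y\in G(K[[t^{-1}]]):y(\infty)\in U^+(K)\},$$
$$L_E=L(K)\cap E(K),\qquad Z=I^-I^+I^-L_E .$$

Suppose that a subgroup $M$ and subgroups $V^\pm\subset M$ and $N^\pm$ satisfy
$$M=V^-V^+V^-L_E,\qquad I^\pm=N^\pm V^\pm,\qquad M\text{ normalizes }N^\pm. \tag{1}$$
Then $Z=N^-N^+N^-M$, so $MZ=Z$. We apply this twice.

*Step 1.* The group $M=E(K)$ satisfies (1), by (P1). Take $V^\pm=U^\pm(K)$, and take for $N^\pm$ the kernels of evaluation at $\infty$ and at $0$.

*Step 2.* Let $\theta$ be the highest root. Choose $\nu\in X_*(S)$ positive on all positive roots, and put $m=\langle\theta,\nu\rangle$. Then $0<\langle\alpha,\nu\rangle<m$ for every other positive root $\alpha$. The formula
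$$\psi(y)=\nu(z)^{-1}\,y(z^m)\,\nu(z)$$
defines injective homomorphisms $G(K((t)))\to G(K((z)))$ and $G(K((t^{-1})))\to G(K((z^{-1})))$. They send $X_\alpha(t^nv)$ to $X_\alpha(z^{mn-\langle\alpha,\nu\rangle}v)$. Put
$$V^-=X_\theta(t\,\mathfrak g_\theta),\qquad V^+=X_{-\theta}(t^{-1}\mathfrak g_{-\theta}),\qquad M_0=\langle V^-,V^+,L_E\rangle .$$
Then $\psi(V^\mp)=U_{\pm\theta}(K)$ and $\psi(M_0)\subset G_\theta(K)\cap E(K)$. So (P1) for $G_\theta$ gives $M_0=V^-V^+V^-L_E$. As $\psi(M_0)$ consists of constant elements, $M_0$ normalizes
$$N^-=\{y\in G(K[t^{\pm1}]):\psi(y)\in G(K[z],z)\},$$
$$N^+=\{y\in G(K((t^{-1}))):\psi(y)\in G(K[[z^{-1}]],z^{-1})\}.$$

We check that $I^-=N^-V^-$; the other sign is symmetric. A power series point of $G$ lies in the open cell $U^-LU^+$ as soon as its constant term does. Membership in this cell is unaffected by conjugation by $\nu(z)$ and by the faithfully flat extension $K((t))\subset K((z))$.

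Hence $y\in G(K[t^{\pm1}])$ belongs to $I^-$, respectively $N^-$, exactly when it lies in the open cell over $K((t))$, its $L$-component lies in $L(K[[t]],t)$, and each $\alpha$-coordinate involves only the following powers $t^n$:

* for $I^-$: $n\ge0$ if $\alpha<0$, and $n\ge1$ if $\alpha>0$;
* for $N^-$: $mn>\langle\alpha,\nu\rangle$.

These conditions differ only at $(\alpha,n)=(\theta,1)$. Thus $N^-V^-\subset I^-$. Conversely, for $y\in I^-$ we get $\psi(y)\in G(K[z])$ and $\psi(y)(0)\in U_\theta(K)$, so $y\in N^-V^-$. Therefore $M_0$ satisfies (1).

*Step 3: the group $\Delta=\langle E(K),M_0\rangle$ contains $E(K[t^{\pm1}])$.* It contains $\psi^{-1}(w_\theta)=\theta^\vee(t)w_\theta$. Hence it contains $\beta^\vee(t)$ for each root $\beta$ of maximal length, since these form the Weyl orbit of $\theta$.

For such $\beta$, it also contains $X_\beta(\mathfrak g_\beta)$ and $X_\beta(t\mathfrak g_\beta)$. Conjugating by powers of $\beta^\vee(t)$ gives all $X_\beta(t^n\mathfrak g_\beta)$.

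If $\alpha$ is a shorter root, choose $\beta$ of maximal length with $(\alpha,\beta)>0$. Then $\langle\alpha,\beta^\vee\rangle=1$, and conjugation gives all $X_\alpha(t^n\mathfrak g_\alpha)$. By (P2), these elements generate $U^\pm(K[t^{\pm1}])$.

*Step 4.* Since $f$ is monic, $x\in E(K((t^{-1})))$. Lemma 1(b) gives
$$x\in E(K[t^{\pm1}])\,I^+\subset\Delta Z=Z.$$
Write $x=y_1uy_2l$ with $y_i\in I^-$, $u\in I^+$ and $l\in L_E$. Then $u\in G(K[t])\cap I^+=U^+(K)$. So $x(0)=y_1(0)\,u\,y_2(0)\,l\in E(K)$. ∎

## 4. Removing finite residue fields

Let $K(t)$ be the localization of $K[t]$ at all polynomials whose coefficients generate the unit ideal. It is semilocal with infinite residue fields.

**Proposition 3.** $G(K)\cap E(K(t))=E(K)$.

The auxiliary cover below is a version of Panin's finite field trick; compare [Č1, §6].

*Proof.* Let $g\in G(K)\cap E(K[t]_h)$, where the coefficients of $h$ generate $K$. Homogenize $h$ and multiply by the equation of $\infty$. This defines a Cartier divisor $D\subset\mathbb P^1_K$ that is finite locally free over $K$ and contains the section $\infty$.

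Let $A$ be the semilocal ring of $\mathbb P^1_K$ at the closed points of $D$. Let $d\in A$ be an equation of $D$, and let $\epsilon\colon A\to K$ be evaluation at $\infty$. Then $g\in E(A_d)$ and $\epsilon(d)=0$.

Fix a large integer $n$. By the Chinese remainder theorem there is a monic $p\in A[Y]$ of degree $n$, with $\epsilon(p(0))=0$, whose reduction at each maximal ideal $\mathfrak n$ is:

* a product of distinct linear factors, one of them $Y$, if $A/\mathfrak n$ is infinite;
* $Y$ times an irreducible polynomial, if $A/\mathfrak n$ is finite and $\mathfrak n\supset\ker\epsilon$;
* irreducible otherwise.

Then $B=A[Y]/(p)$ is finite étale over $A$, and $\epsilon$ extends to $B$ by $Y\mapsto0$.

We claim that, for each maximal ideal $\mathfrak m\subset K$, the algebra $B/(d^2,\mathfrak m)$ is generated by one element over $k=K/\mathfrak m$.

If $k$ is infinite, its spectrum consists of $n$ copies of a finite subscheme of $\mathbb P^1_k$. These embed disjointly in $\mathbb A^1_k$.

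If $k$ is finite, each local factor is a finite quotient of a local ring of a smooth curve. It is therefore isomorphic to $k[T]/(q^e)$ for some $e$ and any irreducible $q$ of the appropriate degree. One factor has residue degree 1. The others have residue degree at least $n-1$, and their number is independent of $n$. For large $n$ we can choose the polynomials $q$ distinct. This proves the claim.

By Nakayama's lemma, some $u\in B$ generates $B/d^2$ over $K$. Map $K[T]\to B$ by $T\mapsto u$, and let $f$ be the characteristic polynomial of $u$ on the free $K$-module $B/d$. Comparing ranks gives $K[T]/f\cong B/d$. Surjectivity onto $B/d^2$ gives $dB=fB+d^2B$. As $d$ lies in the Jacobson radical, $dB=fB$.

Lemma 1 now yields $g=xy$ with $x\in G(K[T])\cap E(K[T]_f)$ and $y\in G(B,dB)$. Applying $\epsilon$ gives $g=x(\epsilon(u))$, which lies in $E(K)$ by Proposition 2. ∎

## 5. Proof of Theorem B

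The ring $O(t)$ is again a semilocal principal ideal domain. By Proposition 3, we may assume that the residue fields of $O$ are infinite. By induction on the number of maximal ideals, it suffices to prove
$$G(O)\cap E(O[1/\pi])=E(O) \tag{2}$$
for a prime element $\pi$. Put $k=O/\pi$.

We realize an element of the left side as a value of a polynomial point to which Proposition 2 applies. The use of an étale neighbourhood is in the spirit of Gillet's argument in $K$-theory [Gt].

### Step 1. An étale extension

*There are a connected finite étale $O$-algebra $O'$, a maximal ideal $\mathfrak n$ over $\pi$ with residue field $k$, and a split torus $S\subset G_{O'}$ whose reduction at $\mathfrak n$ is a maximal split torus of $G_k$.*

The scheme of parabolic subgroups of $G$ is smooth and projective over $O$. Let $y$ be its $k$-point given by a minimal parabolic of $G_k$, and consider the connected component containing $y$. By Bertini's theorem, each closed fibre can be cut transversally to dimension zero by quadrics, passing through $y$ in the fibre over $\pi$. Lifting their equations gives a finite étale subscheme through $y$.

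Over its component through $y$, we have a parabolic subgroup that is minimal at $y$. Let $C$ be the radical of a Levi subgroup. Split the torus $C$ by a connected finite Galois cover. Let $O'$ be the ring of invariants of the decomposition group of a prime over $y$, and let $\mathfrak n$ be the induced prime.

The maximal split subtorus $S$ of $C_{O'}$ then reduces to the maximal split subtorus of $C_k$. The latter is maximal split in $G_k$, as required.

In particular, $S$ is maximal split in $G_{O'}$. For the rest of this section, $L,\Phi,U^\pm,U_\alpha,w_\alpha$ refer to $(G_{O'},S)$.

The residue fields are infinite, so we can choose a generator $\tau$ of the $O$-algebra $O'$ that is a uniformizer at $\mathfrak n$ and a unit at all other maximal ideals. To do so, translate primitive elements of the closed fibres by constants and use the Chinese remainder theorem. Then $O'=O[t]/(f)$ with $f$ monic. Moreover $O/f(0)=O'/\tau=k$, so $f(0)\in\pi O^*$.

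Put $B=O'[[s]]$, and map $O[t]\to B$ by $t\mapsto\tau+s$. Since $f'(\tau)$ is a unit, $fB=sB$, and Lemma 1 applies. The ring $\hat O=B/tB$ is the completion of $O'$ at $\mathfrak n$. It has uniformizer $s$, residue field $k$, and fraction field $\hat F=B_s/tB_s$. Put
$$N=E(B_s,tB_s),\qquad \Lambda=\{\lambda(s):\lambda\in X_*(S)\}.$$
By §2, the group $N$ may be defined using either $U^\pm$ or a parabolic pair over $O$. In particular, $\Lambda$ normalizes $N$.

### Step 2. An Iwasawa decomposition modulo $N$

*We have $E(B_s)\subset Z:=N\,U^+(B_s)\,\Lambda\,G(B)$.*

The set $Z$ is stable under left multiplication by $N$, $U^+(B_s)$ and $\Lambda$. The group $E(B_s)$ is generated by $U^+(B_s)$ and the $w_\alpha$ for simple $\alpha$.

Fix a simple root $\alpha$. Write $U^+=U'U_\alpha$, where $U'$ is the unipotent radical of the standard parabolic with Levi subgroup $G_\alpha$. Then
$$w_\alpha^{\pm1}Z=N\,U'(B_s)\,\Lambda\,U_{-\alpha}(B_s)\,G(B).$$
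So it suffices to show that every $u\in U_{-\alpha}(B_s)$ lies in $Z$. We may replace $u$ by any other lift of its image $\bar u\in U_{-\alpha}(\hat F)$, since two lifts differ by an element of $N$.

Let $a_i\in\mathfrak g_{-i\alpha}\otimes\hat F$, for $i=1,2$, be the coordinates of $\bar u$. With $v$ the valuation, put
$$r=\max\bigl(0,\,-v(a_1),\,-v(a_2)/2\bigr)\in\tfrac12\mathbb Z .$$
If $r=0$, we can lift $\bar u$ to $U_{-\alpha}(B)\subset Z$. Assume $r>0$. Note that $r\notin\mathbb Z$ forces $2\alpha\in\Phi$.

Write $a_i=s^{-\lfloor ir\rfloor}\bar b_i$ with $\bar b_i$ integral, and lift $\bar b_i$ to $b_i\in\mathfrak g_{-i\alpha}\otimes B$. The only maximal ideal of $B$ containing $t$ is $(\mathfrak n,s)$, so we may prescribe the residues of $b_i$ at all the others. Choose them to be the coordinates of the middle factor of $w_\alpha$ if $r\in\mathbb Z$, and of the middle factor of $w_{2\alpha}$ otherwise. Let $u$ be the lift with coordinates $s^{-\lfloor ir\rfloor}b_i$.

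Put $B'=O'[[z]]$ with $z^4=s$, and put $c=\alpha^\vee(z^{2r})$. The element $u'=c^{-1}uc$ has coordinates $s^{ir-\lfloor ir\rfloor}b_i$, so it lies in $U_{-\alpha}(B')$. We claim that it lies in the open cell
$$\Omega=U_\alpha\,Lw_\alpha\,U_\alpha\subset G_\alpha .$$

This can be checked at the maximal ideals of $B'$. Away from $(\mathfrak n,z)$ it holds by the choice of the $b_i$, because $w_{2\alpha}\in L(O')w_\alpha$. At $(\mathfrak n,z)$, the reduction of $u'$ is a nontrivial element of $U_{-\alpha}(k)$, by the definition of $r$. By Step 1, $(G_\alpha)_k$ has semisimple $k$-rank one. Its Bruhat decomposition
$$G_\alpha(k)=(LU_\alpha)(k)\sqcup\Omega(k)$$
proves the claim.

Write $u'=anb$ with $a,b\in U_\alpha(B')$ and $n\in L(B')w_\alpha$. Since $n$ inverts $c$,
$$u=(cac^{-1})\cdot c^2\cdot\bigl(n\,cbc^{-1}\bigr).$$
We examine the three factors.

* The first is the first component of $u\in\Omega(B_s)$. Hence it lies in $U_\alpha(B_s)$.
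* The second is $(r\alpha^\vee)(s)\in\Lambda$. If $r\notin\mathbb Z$, use $r\alpha^\vee=2r(2\alpha)^\vee$.
* The third lies in $G(B')$, since $r>0$. It also lies in $G(B_s)$, by the other two points. Hence it lies in $G(B)$.

So $u\in Z$.

### Step 3. Conclusion

Let $g\in G(O)\cap E(O[1/\pi])$. Evaluation at $0$ maps $O[t]_f$ onto $O[1/\pi]$, so $g=x(0)$ for some $x\in E(O[t]_f)$. By Step 2,
$$x=n\,u\,\lambda(s)\,b,\qquad n\in N,\quad u\in U^+(B_s),\quad b\in G(B).$$
Reducing modulo $t$ gives $\bar u\lambda(s)\in G(\hat O)$. Since $U^+S$ is closed in $G$, we obtain $\lambda=0$ and $\bar u\in U^+(\hat O)$. Thus $u\in N\,U^+(B)$, and $x\in N\,G(B)$.

By Lemma 1(b), there is $n'\in E(O[t]_f,\,tO[t]_f)$ such that $x'=n'^{-1}x$ has image in $G(B)$. By Lemma 1(a), $x'\in G(O[t])\cap E(O[t]_f)$. Proposition 2 gives $g=x'(0)\in E(O)$. This proves (2) and Theorem B. ∎

## 6. Proof of Theorem C

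We must show that $w(g_1,\dots,g_n)\in E(K)$ for all $g_i\in G(K)$. By Proposition 3, we may assume that all residue fields of $K$ are infinite. We use the standard construction of a versal torsor.

Choose a closed embedding $J\subset\mathrm{GL}_N$ over $\mathbb Z$. The group $J$ is an extension of a finite constant group by a reductive one, so $X=\mathrm{GL}_N/J$ is affine [Al, §9]. It is smooth over $\mathbb Z$, with geometrically integral fibres.

Twisting $G_0$ by the $J$-torsor $\mathrm{GL}_N\to X$ gives a group $\mathcal G\to X$ with a pair of opposite proper parabolics. Let $\operatorname{Spec}A$ be the $n$-th fibre power of $\mathcal G$ over $X$. It too is smooth over $\mathbb Z$ with geometrically integral fibres. Let $\omega\in\mathcal G(A)$ be the value of $w$ on the tautological $n$-tuple.

Let $O$ be the semilocalization of $A$ at the prime ideals $pA$, where $p$ runs over the characteristics of the residue fields of $K$ at maximal ideals, with $p=0$ allowed. Then $O$ is a semilocal Dedekind domain or a field. Its fraction field $F$ has characteristic zero.

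By hypothesis $\omega\in E(F)$, so Theorem B gives $\omega\in E(O)$. Hence $\omega\in E(A_f)$ for some $f\in A$ lying in none of these ideals $pA$.

Let $\mathcal T$ be the $J$-torsor defining $G$, and let $Y$ be the $K$-scheme of $J$-equivariant maps $\mathcal T\to\mathrm{GL}_N$. It is a $\mathrm{GL}_N$-torsor, so $Y\cong\mathrm{GL}_{N,K}$. A point of $Y$ identifies $G$, together with its parabolic pair, with a fibre of $\mathcal G$. This gives a morphism
$$\rho\colon Y\times G^n\longrightarrow\operatorname{Spec}(A\otimes K),$$
surjective on geometric points, under which $\omega$ pulls back to the word map. In particular, $\rho^*f$ is nonzero on each closed fibre.

For an infinite field $k$, the group $E(k)$ is Zariski dense in $G_k$. Also, $Y(K)\times E(K)^n$ maps onto
$$\prod_{\mathfrak m}\bigl(Y(K/\mathfrak m)\times E(K/\mathfrak m)^n\bigr).$$
So there are $y\in Y(K)$ and $e_i\in E(K)$ such that $(\rho^*f)(y,g_1e_1,\dots,g_ne_n)$ is a unit. Specializing $\omega\in E(A_f)$ at this point gives $w(g_1e_1,\dots,g_ne_n)\in E(K)$. Since $E(K)$ is normal, $w(g_1,\dots,g_n)\in E(K)$. ∎

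## 7. Fields of characteristic zero

Let $G$ be simple and isotropic over a field $k$ of characteristic zero, with simply connected cover $\tilde G$.

For a connected $k$-group $H$, let $RH(k)$ be the normal subgroup of points $R$-equivalent to $1$. Morphisms of varieties preserve $R$-equivalence. All $k$-points of an open subset of an affine space are $R$-equivalent, and $RH(k)=H(k)$ if $H$ is $k$-rational.

By [Gi, Thm. 7.2], the elementary subgroup of $\tilde G(k)$ equals $R\tilde G(k)$. Thus
$$E(k)=\text{the image of }R\tilde G(k)\text{ in }G(k). \tag{3}$$

In this section, $L$ denotes a Levi subgroup of any proper parabolic $k$-subgroup. By (P1), $L(k)\to K_1^G(k)$ is surjective. We use the description of classical groups in [KMRT] and the tables of [Ti].

### 7.1. Types A, B and C

For a simply connected semisimple group $H$, the commutator induces a morphism $\langle\ ,\ \rangle\colon H^{\rm ad}\times H^{\rm ad}\to H$.

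**Lemma 4.** *If all absolute components of $H$ have type $A$, $B$ or $C$, then $\langle g,h\rangle\in RH(k)$ for all $g,h\in H^{\rm ad}(k)$.*

*Proof.* $R$-equivalence is compatible with products and Weil restrictions, so we may assume that $H$ is absolutely simple. The $R$-class of $\langle g,h\rangle$ depends only on the $R$-classes of $g$ and $h$.

In inner type $A$ the group $H^{\rm ad}$ is rational. By the Cayley transform, so is $H^{\rm ad}$ in type $B$, and so is $H$ in type $C$. These cases follow.

It remains to treat $H=\mathrm{SU}(A,\bar{\ })$ for a unitary involution. By Hilbert 90, $g$ and $h$ lift to the group $\mathrm{GU}$ of similitudes, and $\langle g,h\rangle$ is the commutator of the lifts.

View $A$ as an affine space over $k$. On an open neighbourhood $\Omega$ of $1$, the elements $x$ and $x+\bar x$ are invertible, and the linear equation
$$xs+s\bar x=1$$
has a unique solution $s=s(x)$, which is invertible. Uniqueness gives $\bar s=s$. So $y=xs$ commutes with $\bar y=1-y$. Therefore $F(x)=y\bar y^{-1}$ is unitary, of reduced norm $\operatorname{Nrd}(x)/\operatorname{Nrd}(\bar x)$.

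It follows that
$$(x,x')\longmapsto F(x)^{-1}F(xx')F(x')^{-1}$$
maps an open subset of $A\times A$ to $H$, and sends $(1,1)$ to $1$. All its values at $k$-points lie in $RH(k)$.

For a similitude $g\in\Omega$ with multiplier $\mu(g)=g\bar g$, we have $s(g)=(g+\bar g)^{-1}$ and $F(g)=g^2/\mu(g)$. Hence, for similitudes with $g,h,gh\in\Omega$,
$$g^{-1}hgh^{-1}=F(g)^{-1}F(gh)F(h)^{-1}\in RH(k).$$
The rational group $\mathrm U\times\mathbb G_m$ maps onto $\mathrm{GU}$, so each $R$-class in $\mathrm{GU}(k)$ is Zariski dense. We can therefore arrange $g,h,gh\in\Omega$ without changing the $R$-classes of $g$ and $h$. ∎

By (3), the group $K_1^G(k)$ is abelian in each of these situations:

* **(i)** $G$ has type $A$, $B$ or $C$.
* **(ii)** The derived group of some $L$ has only components of these types. Apply Lemma 4 to its simply connected cover, which maps to $\tilde G$.
* **(iii)** $K_1^{\tilde G}(k)=1$. Indeed, commutators in $G(k)$ lift to $\tilde G(k)$.

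### 7.2. Sums over roots

Let $G$ be simply laced, and let $T\subset L$ be a maximal $k$-torus. For a Galois-stable set $\Psi=-\Psi$ of absolute roots, define
$$\phi_\Psi\colon T\to T,\qquad \phi_\Psi(x)=\prod_{\{\pm\alpha\}\subset\Psi}\alpha^\vee(\alpha(x)).$$

**Lemma 5.** $\phi_\Psi(T(k))\subset E(k)$.

*Proof.* Let $T_\Psi$ be the $k$-torus of families $(c_\alpha)_{\alpha\in\Psi}$ with $c_{-\alpha}=c_\alpha^{-1}$. It is a product of Weil restrictions of one-dimensional tori, so it is rational. Coroots lift to $\tilde G$, so $\phi_\Psi$ factors as $T\to T_\Psi\to\tilde G\to G$. Now apply (3). ∎

Identify roots with coroots, of squared length 2, in $V=X_*(T_{\bar k})\otimes\mathbb Q$. Then $\phi_\Psi$ acts on $V$ by the self-adjoint operator $v\mapsto\sum_{\Psi/\pm}(\alpha,v)\alpha$.

Call $\Psi$ *admissible* if it is also stable under the Weyl group $W_L$ of $L$. Admissible sets for different $T$ correspond under conjugation by $L(\bar k)$, since the Galois actions differ by elements of $W_L$.

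Each $x\in L(k)$ has a Jordan decomposition $x_sx_u$. Here $x_u\in E(k)$, and $x_s$ lies in some maximal $k$-torus of $L$. Thus every class in $K_1^G(k)$ is represented in some $T(k)$.

**Lemma 6.** *Let $\phi$ be an integer combination of maps $\phi_\Psi$ with $\Psi$ admissible.*

(a) *If $\phi$ is multiplication by $e$ on $V$, then $K_1^G(k)$ has exponent dividing $e$.*

(b) *If $\phi$ is multiplication by $2$ on the span $V'$ of the roots of $L$, then $K_1^G(k)$ is abelian.*

*Proof.* Part (a) follows from Lemma 5.

For (b), the operator $2-\phi$ kills $V'$. Being self-adjoint, it has image in $V'^\perp$. It therefore defines a homomorphism
$$\zeta\colon L\to L/L^{\rm der}=T/(T\cap L^{\rm der})\to Z(L)^\circ .$$
This homomorphism does not depend on $T$, by conjugacy of maximal tori. Lemma 5 and the Jordan decomposition give $x^2\equiv\zeta(x)\pmod{E(k)}$ for all $x\in L(k)$. So squaring is an endomorphism of $K_1^G(k)$, and this group is abelian. ∎

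### 7.3. Non-trialitarian type D

Here $\tilde G$ is the spin group of a hermitian space $M\perp\mathbb H$ over a division algebra $D$ with orthogonal involution, where $\mathbb H$ is a hyperbolic plane. The degree $d$ of $D$ is a power of 2. Put $2m=d\dim_DM$.

Take $L$ corresponding to $\mathrm{GL}_1(D)\times\mathrm{SO}(M)$, of type $A_{d-1}+D_m$. In standard coordinates $f_1,\dots,f_d,e_1,\dots,e_m$, there are four admissible sets. Their operators act on the two parts by the following scalars.

| $\Psi$ | on $A_{d-1}$ | on $D_m$ |
|---|---|---|
| $f_i-f_j$ | $d$ | $0$ |
| $\pm(f_i+f_j)$ | $d-2$ | $0$ |
| $\pm e_i\pm e_j$ | $0$ | $2m-2$ |
| $\pm f_i\pm e_j$ | $2m$ | $2d$ |

If $d=1$ or $m$ is even, then $\gcd(2m-2,2d)=2$. So $(2,2)$ is an integer combination of the rows, and Lemma 6(b) applies.

Otherwise $d=2$. In this case $K_1^{\tilde G}(k)=1$ is classical; we recall a proof. Parametrize $\mathrm{SO}(M)$ by the Cayley transform $u=(1+Y)(1-Y)^{-1}$. The spinor norm of $(a,u)$ is $\operatorname{Nrd}(a)\operatorname{Nrd}(1+Y)$. So the Levi subgroup $\tilde L\subset\tilde G$ is birational to
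$$\{(a,Y,c):c^2=\operatorname{Nrd}(a)\operatorname{Nrd}(1+Y)\}.$$
Gaussian elimination gives a rational map $Y\mapsto\delta(Y)\in\mathrm{GL}_1(D)$ with $\operatorname{Nrd}\delta(Y)=\operatorname{Nrd}(1+Y)$. As $d=2$, the equation says that $a\delta(Y)/c\in\mathrm{SL}_1(D)$, which is a quadric with a rational point. So $\tilde L$ is rational, and by the open cell so is $\tilde G$. Now (3) and (iii) apply.

### 7.4. Exceptional types

Situation (ii) covers $G_2$, $F_4$, trialitarian $D_4$, and all isotropic indices of type $E_6$ except ${}^1E_{6,2}^{28}$ and ${}^2E_{6,1}^{29}$.

For the other cases, note that $\phi_\Psi$ commutes with $W_L$ when $\Psi$ is admissible. So it is a scalar on the span $V_i$ of each component of $L$, and on $V'^\perp$ when that is a line. Taking the trace, the scalar on $V_i$ is
$$\frac1{\dim V_i}\sum_{\alpha\in\Psi/\pm}|\mathrm{pr}_{V_i}\alpha|^2, \tag{4}$$
and likewise on the line $V'^\perp$.

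For ${}^1E_{6,2}^{28}$ and ${}^2E_{6,1}^{29}$, take $L$ of type $D_4$. The eight roots with coefficient 1 at both $\alpha_1$ and $\alpha_6$ project to weights of squared length 1. With their negatives they form an admissible set, for which (4) equals 2. So Lemma 6(b) applies.

In types $E_7$ and $E_8$, take the maximal parabolic attached to a circled vertex. For $j=1,2$, let $\phi_j$ correspond to the roots with coefficient $\pm j$ at that vertex. Let $\phi_0$ correspond to the roots of the largest component of $L$. In the second row below, let $\phi_A=(0,2,0)$ correspond to the component $A_1$. Each tuple lists the scalars on the components of $L$ and then on the central line.

| Type, vertex | $L$ | $\phi_0$ | $\phi_1$ | $\phi_2$ | Identity on $V$ |
|---|---|---|---|---|---|
| $E_7$, 1 | $D_6$ | $(10,0)$ | $(8,16)$ | $(0,2)$ | $2=\phi_0-\phi_1+9\phi_2$ |
| $E_7$, 6 | $D_5+A_1$ | $(8,0,0)$ | $(8,16,8)$ | $(2,0,10)$ | $2=\phi_0+9\phi_A-\phi_1+\phi_2$ |
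| $E_8$, 1 | $D_7$ | $(12,0)$ | $(16,16)$ | $(2,14)$ | $2=\phi_1-\phi_0-\phi_2$ |
| $E_8$, 8 | $E_7$ | $(18,0)$ | $(12,28)$ | $(0,2)$ | $6=\phi_0-\phi_1+17\phi_2$ |

The entries follow from (4) and these data:

* The numbers of roots with coefficients 1 and 2 are $(32,1)$, $(32,10)$, $(64,14)$ and $(56,1)$ in the four rows.
* Roots with coefficient 1 project to half-spin weights of $D_m$, of squared length $m/4$, or to minuscule weights of $E_7$, of squared length $3/2$. In the second row their projection to $A_1$ has squared length $1/2$.
* Roots with coefficient 2 project to vector weights of $D_m$ in the middle two rows, and to zero in the other two.

By Lemma 6(a), $K_1^G(k)$ has exponent dividing 2 in the first three rows, and is therefore abelian. In the last row its exponent divides 6.

The isotropic indices of type $E_7$ or $E_8$ not covered by the first three rows are $E_{7,1}^{78}$, $E_{8,2}^{78}$ and $E_{8,1}^{133}$. For the first two, $K_1^{\tilde G}(k)=1$ by [ACP, Th], so (iii) applies. We have proved:

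**Proposition 7.** *In characteristic zero, $K_1^G(k)$ is abelian unless the index is $E_{8,1}^{133}$. Its exponent divides $2$ in type $E_7$ if vertex $1$ or $6$ is circled, and in type $E_8$ if vertex $1$ is circled. Its exponent divides $6$ in type $E_8$ if vertex $8$ is circled.*

## 8. Proof of Theorem A

Take the shape given by a minimal parabolic and the $*$-action of $G$. Let $G'$ be any group of this shape over a field of characteristic zero. Every circled vertex of $G$ is circled for $G'$, and the $*$-action of $G'$ factors through $\Gamma$. In particular, the rank of $G'$ is at least that of $G$.

**(1)** The index $E_{8,1}^{133}$ has only vertex 8 circled. So if $G$ does not have this index, neither does $G'$. Apply Proposition 7 and Theorem C to the word $[x_1,x_2]$.

**(2) and (3)** The exponent bounds follow in the same way from the words $x^6$ and $x^2$. The indices in (3) have circled sets $\{1\}$, $\{6\}$, $\{1,6\}$ and $\{1\}$ respectively.

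It remains to bound the derived length of a group of exponent dividing 6. Its finitely generated subgroups are finite by M. Hall's theorem [Ha], and solvable by Burnside's $p^aq^b$ theorem. Their Sylow 2-subgroups are abelian, so they have 2-length at most one [HH]. Each therefore has a normal series with three factors, of exponents dividing $3$, $2$ and $3$.

Groups of exponent 3 are metabelian, by the theorem of Levi and van der Waerden. So every finitely generated subgroup, and hence the whole group, has derived length at most 5.

**(4)** The index of $G'$ is either $E_{7,1}^{78}$, or has rank at least 2 and is not $E_{7,2}^{31}$. In the first case $K_1^{G'}$ of the base field is trivial by [ACP, Th]. In the second it is trivial by [GS1, Cor. 6.11]. Apply Theorem C to the word $x$. ∎
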